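\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{openproblem}{Open Problem}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\leak}{leak}
\DeclareMathOperator{\type}{type}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Vs}{\mathcal{V}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\kb}[1]{|#1\rangle\langle #1|}

\title{Impossibility of One-Way One-Round Quantum 10-Coloring,\\ Even After Classical Rounds}
\author{Claude}
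\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a one-way one-round quantum-LOCAL algorithm needs at least eleven colors to color directed cycles with high probability, improving the bound of five due to Gur and Li. The result persists when quantum messages go in both directions, each edge carrying its own entangled state, and when classical rounds come first. For $3\le q\le 10$, such algorithms need $\frac12\log^* n\pm O(1)$ rounds to $q$-color a cycle, just as classical algorithms do. In contrast, $O(1)$ rounds are known to suffice when the quantum round comes first.

The proof applies the measurement of a node to a test vector modeled on the top of the spectrum of the $10$-regular tree. Ten colors is the equality case of the resulting inequality, and we exclude it by a rigidity argument.
\end{abstract}

\tableofcontents

\section{Introduction}

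In the LOCAL model \cite{Lin92}, the nodes of a network exchange messages of unrestricted size in synchronous rounds, and only the number of rounds is counted. Its quantum version \cite{GKM09} allows quantum computation and quantum messages, with no entanglement shared in advance. A basic benchmark for both models is to color a directed $n$-cycle with a constant number $q\ge3$ of colors. Classically, this takes $\frac12\log^* n\pm O(1)$ rounds \cite{CV86,Lin92,Nao91,RS15}.

\paragraph{Coloring directed cycles.}
Two recent papers study \emph{one-way one-round} quantum algorithms, in which every node sends a single message to its successor and then measures. Gur and Li \cite{GL26} proved that these algorithms cannot succeed with four colors. Flin, Li, and Suomela \cite{FLS26} then showed that they can succeed with $2\cdot10^4$ colors. Both papers ask for the least number $q^*$ of colors that suffices.

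The algorithm of \cite{FLS26} gives a $3$-coloring in four rounds: one quantum round, followed by classical color reduction. Classical rounds could also be placed \emph{before} the quantum round. Each of them shrinks the range of the identifiers exponentially, and the nodes could choose their entangled states according to what they have learned. This leads to the following question.
\begin{center}
\emph{How many colors does a single quantum round need,\\ and can earlier classical rounds lower this number?}
\end{center}

\subsection{Our Results}

Our first theorem extends the impossibility result of \cite{GL26} from four colors to ten.

\begin{theorem}\label{thm:main}
There is an absolute constant $C>0$ such that every one-way one-round anonymous quantum algorithm with colors in $[10]$ satisfies
\[
\Pr[c_i=c_{i+1}]\ge C
\]
on every edge of every directed cycle.
\end{theorem}

Identifiers can be sampled at random, and collisions on distant edges are independent. This gives the following consequence.

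\begin{corollary}\label{cor:main}
One-way one-round quantum-LOCAL algorithms cannot $10$-color directed cycles with high probability. Hence $q^*\ge 11$.
\end{corollary}

Our second theorem concerns a larger class. A \emph{quantum-last} algorithm runs any number of classical rounds and then one quantum round. In that round, each node prepares a separate entangled state for each of its two edges and sends half of it across the edge. The states and the final measurement may depend on everything learned classically.

\begin{theorem}\label{thm:last}
For $3\le q\le10$, the round complexity of $q$-coloring directed $n$-cycles with a quantum-last algorithm is $\frac12\log^* n\pm O(1)$. The lower bound holds even for success probability $1/2$.
\end{theorem}

Thus the position of the quantum round matters. Placed first, it removes the $\log^* n$ term \cite{FLS26}. Placed last, it saves at most a constant number of rounds when $q\le10$. The lower bound also holds if a node may entangle its two outgoing messages through an arbitrary stabilizer state (Corollary~\ref{cor:stab}). We do not cover general entanglement between the two messages.

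\subsection{Test Vectors for Matrix-Space Decompositions}

We start from the energy framework of \cite{GL26}. In that framework, a color that rarely collides is close to a \emph{cut space}: its measurement operator is nearly supported on the matrices that map a subspace into its orthogonal complement. The four-color proof uses a color of mass at least $1/4$, the largest mass that a cut space can have. With five or more colors, no such color need exist.

We instead use all ten cuts at once. The reflections in the cuts generate a group, and from short words in this group we build a test vector that no accurate measurement can handle. The test is described by a Gram matrix of bounded size, which gives the following reduction to a classical problem.

\begin{theorem}[informal, see Theorem~\ref{thm:reduction}]
There are absolute constants $m$ and $C>0$ with the following property. Every quantum-last algorithm with ten colors determines a classical labeling of the edges by $[m]$ such that
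\[
\Pr[c_i=c_{i+1}]\ \ge\ C\cdot\Pr[\text{two consecutive edges have the same label}]^2 .
\]
\end{theorem}

In a one-way one-round anonymous algorithm all edges have the same label, which yields Theorem~\ref{thm:main}. In general the label depends on a bounded neighborhood, and the classical lower bound yields Theorem~\ref{thm:last}.

\subsection{Related Work}

The impossibility of three colors in the one-way one-round model follows from the nonexistence of $1$-dependent $3$-colorings \cite{HSW17}; see also \cite{LR22}. That argument stops at three, because $1$-dependent $4$-colorings exist \cite{HL16,HHL18}. Gur and Li \cite{GL26} were the first to go beyond it, and theirs is the closest earlier work. We use their normal form, their collision formula, and their idea of rounding a color to a cut. Reflections in cuts, and words in these reflections, also appear in the upper bound of \cite{FLS26}. Lower bounds of a different kind are known for anonymous algorithms that succeed with probability one \cite{CFG26} and for rooted trees \cite{FMZ26}.

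Our test vector adapts the radial test functions behind Kesten's theorem \cite{Kes59} and the Alon--Boppana bound \cite{Nil91}. Versions of these bounds for tuples of unitaries are due to Pisier \cite{Pis97} and Hastings \cite{Has07}. In our setting those versions correspond to maximally entangled states, and we treat general states using the concavity theorem of Wigner, Yanase, and Lieb \cite{WY63,Lie73}. The relations in our rigidity argument are approximate analogues of the Cuntz--Krieger relations \cite{CK80}. The classical step is the argument of Linial \cite{Lin92}, applied to random inputs as in \cite{Nao91,HSW17}.

\subsection{Open Problems}

Our proof uses the identity $(\sqrt{q-1}-1)^2/4=1$ at $q=10$, and it does not extend to eleven colors. The problem posed in \cite{GL26,FLS26} therefore remains open, with a smaller range.

\begin{openproblem}
Where does $q^*$ lie between $11$ and $2\cdot10^4$?
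\end{openproblem}

The proof also uses that the states on different edges are independent, given the classical information.

\begin{openproblem}
Can one two-way quantum round $4$-color directed cycles if each node may entangle its two outgoing messages arbitrarily?
\end{openproblem}

\paragraph{Organization.}
Section~\ref{sec:overview} explains the ideas, and Section~\ref{sec:prelim} fixes notation and models. Section~\ref{sec:leak} derives an inequality that accurate measurements must satisfy. Section~\ref{sec:test} constructs a test that violates it. Section~\ref{sec:coloring} deduces the lower bounds.

\section{Technical Overview}\label{sec:overview}

This section is informal, and the proofs do not rely on it.

\subsection{The Uniform Case}

Suppose that each edge carries a maximally entangled state, and pretend that collisions never occur. View the two registers of a node as a space of matrices. For each color $a\in[q]$ there are then complementary projectors $P_a,Q_a$ such that the measurement operator $X_a$ is supported on the matrices $P_aYQ_a$.

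Take any matrix $K$ and put $Z_a=P_aKQ_a$. Since $X_aK=X_aZ_a$ and $\sum_aX_a=I$, we get
\begin{equation}\label{eq:informal}
\|K\|^2\le\sum_a\|Z_a\|^2,\qquad\text{with equality only if } K=\sum_aZ_a .
\end{equation}
The identity matrix violates \eqref{eq:informal}, but it is a single direction of negligible probability. We need a violation that survives a small collision probability, so we build $K$ from boundedly many words in the reflections $\gamma_a=P_a-Q_a$.

\paragraph{The tree picture.}
Imagine that the $\gamma_a$ act as the $q$ perfect matchings of a properly edge-colored $q$-regular tree. Set $\mu=\sqrt{q-1}$. Let $K$ be diagonal, with entry $\mu^{-j}$ at distance $j$ from the root, truncated at a large depth. An edge of color $a$ whose endpoints have entries $s$ and $s/\mu$ contributes $(s-s/\mu)^2/4$ to $\|Z_a\|^2$. Its endpoints contribute $s^2+s^2/\mu^2$ to $\|K\|^2$. Hence
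\[
\sum_a\|Z_a\|^2\approx q\cdot\frac{(\mu-1)^2}{4(\mu^2+1)}\,\|K\|^2=\frac{(\mu-1)^2}{4}\,\|K\|^2 .
\]
This contradicts \eqref{eq:informal} for $q\le9$, and it gives equality for $q=10$.

\paragraph{The equality case.}
For $q=10$, we must have $K\approx\sum_aZ_a$. The anti-Hermitian part of $\sum_aZ_a$ is $\frac14[\sum_a\gamma_a,K]$. On the tree, $\sum_a\gamma_a$ is the adjacency operator, which is far from commuting with $K$. So equality is impossible there.

An algorithm need not choose tree-like reflections; for example, it could arrange that $\sum_a\gamma_a=0$. We show that near-equality forces enough of the tree structure to recover the contradiction. In particular, it produces a bounded operator $w$ that behaves like the map from a vertex to its parent.

\subsection{The General Case}

Two further difficulties arise. First, different words may give linearly dependent vectors. We therefore form a positive operator $\rho$ in which a word $g$ has weight $9^{-|g|}$, and we use its square root. Operator monotonicity of the square root shows that one reflection changes $\sqrt\rho$ by a factor of at most $3$, whatever the dependencies are.

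Second, the Schmidt coefficients of the state may be far from uniform. The reflections then become non-unitary involutions, which can have large norm. We twist $\sqrt\rho$ by the Schmidt coefficients and apply Lieb's concavity theorem. This shows that, on average, the involutions do not increase the norm of our particular test.

\subsection{Adding Classical Rounds}

After classical communication, different edges may carry different states and cuts, in different dimensions. However, the violation of \eqref{eq:informal} depends only on the inner products among boundedly many vectors on each edge. We round these inner products and call the result the \emph{type} of the edge. A node between two edges of the same type fails the test. An accurate algorithm must therefore give consecutive edges different types. Since types are computed classically, this takes $\frac12\log^* n-O(1)$ rounds.

\section{Preliminaries}\label{sec:prelim}

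\subsection{Matrix Facts}

We write $\ip XY=\Tr(X^\dagger Y)$, $\|X\|$ for the Frobenius norm, and $\|X\|_\infty$ for the operator norm. A Hermitian matrix $E$ has positive and negative parts $E_+$ and $E_-$, with $E=E_+-E_-$. We often use that $\ip XY\ge0$ for $X,Y\succeq0$. In particular,
\begin{equation}\label{eq:mono}
0\preceq X\preceq Y\quad\Longrightarrow\quad\|Y-X\|^2\le\|Y\|^2-\|X\|^2 .
\end{equation}
We also use that the square root is operator monotone \cite{Bha97}.

\begin{fact}[\cite{WY63,Lie73}]\label{fact:lieb}
For every Hermitian $M$, the function $\rho\mapsto\Tr(\sqrt\rho\,M\sqrt\rho\,M)$ is concave on PSD matrices.
\end{fact}

\begin{lemma}\label{lem:parts}
If $R,S\succeq0$ and $E=R-S$, then $\|R-E_+\|^2=\|S-E_-\|^2\le\ip RS$.
\end{lemma}

\begin{proof}
The matrices $R-E_+$ and $S-E_-$ are equal. Their inner product is $\ip RS-\ip R{E_-}-\ip{E_+}S\le\ip RS$.
\end{proof}

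\subsection{Models in Distributed Computing}

The nodes $v_i$, $i\in\mathbb Z_n$, know $n$ and the orientation of the cycle. As in \cite{GL26}, all registers and random strings are finite, but their size is unrestricted. Identifiers are distinct and lie in $[n^3]$; the lower bounds then hold for any larger range. An algorithm is \emph{anonymous} if it does not use identifiers. The \emph{seed} of a node consists of its identifier, if any, and its private random bits.

\begin{definition}[Quantum-last algorithm]
A quantum-last algorithm first runs $T\ge0$ classical rounds. Each node then prepares a tensor product of two bipartite states, one for each incident edge. In the last round, it sends one half of each state across the corresponding edge, along with any classical information. It then measures all registers in its possession and outputs a color.
\end{definition}

A \emph{weight} is a positive definite diagonal matrix $\Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_N)$ with $\|\Lambda\|=1$. It represents the bipartite state $\sum_j\lambda_j|j\rangle|j\rangle$. We work with the following normal form.

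\begin{definition}[Window-$k$ algorithm]
Let $k\ge0$, and let the seeds be i.i.d.\ in a finite set $\Xi$. A window-$k$ algorithm specifies a weight $\Lambda_u$ of dimension $N_u$ for each $u\in\Xi^k$. For each $z\in\Xi^{k+1}$, it specifies a POVM $\{X^z_a\}_{a\in[q]}$ on $\C^{N_u}\otimes\C^{N_{u'}}$, where $u$ and $u'$ consist of the first and last $k$ entries of $z$.

Each edge has a window $u$ of $k$ consecutive seeds, and the window shifts by one position from each edge to the next. Given the seeds, the edges independently carry the states represented by their weights $\Lambda_u$. Each node measures its halves of the incoming and outgoing edge with the POVM of the corresponding $z$.
\end{definition}

A one-way one-round anonymous algorithm is a window-$0$ algorithm: purify the state prepared by a node and pass to its Schmidt basis, as in \cite{GL26}.

A quantum-last algorithm with $T$ classical rounds and i.i.d.\ seeds $s_i$ is a window-$(2T+2)$ algorithm. Indeed, the joint state on the edge $(v_i,v_{i+1})$ is determined by $u=(s_{i-T},\dots,s_{i+T+1})$, and we may assume that it is pure. We may also assume that both endpoints know $u$ after the last round, so they can pass to the Schmidt basis. The measurement of $v_i$ is determined by $s_{i-T-1},\dots,s_{i+T+1}$.

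From now on $q=10$, and $a,b$ range over $[10]$. Fewer colors are covered by allowing zero POVM elements.

\section{Leakage Formulation}\label{sec:leak}

This section replaces the collision probability by a quantity that is linear in the measurement. We then show that every test gives a lower bound on this quantity.

\subsection{From Collisions to Leakage}

Consider a node whose incoming and outgoing edges have weights $\Lambda$ and $\Lambda'$. For a POVM element $X$ of this node, define the PSD matrices
\[
\In(X):=\Lambda^{1/2}\,\Tr_2\!\big[X(I\otimes\Lambda'^2)\big]\,\Lambda^{1/2},\qquad
\Out(X):=\Lambda'^{1/2}\,\Tr_1\!\big[X(\Lambda^2\otimes I)\big]^{\top}\Lambda'^{1/2}.
\]
They satisfy $\In(X)\preceq\Lambda$ and $\Out(X)\preceq\Lambda'$. In the state represented by $\Lambda$, the expectation of $G\otimes G'$ is $\Tr(\Lambda G^\top\Lambda G')$. So if the tail of an edge measures $\{X'_a\}$ and its head measures $\{X_a\}$, then
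\begin{equation}\label{eq:collision}
\Pr[\text{both output }a]=\ip{\Out(X'_a)}{\In(X_a)} .
\end{equation}
When all edges and all nodes are alike, this is the $\Lambda$-energy of \cite{GL26}.

\begin{definition}[Cut system and leakage]
A \emph{cut system} $\sigma$ consists of a weight $\Lambda$ and ten orthogonal projectors $P_a$ of the same dimension. We write $Q_a:=I-P_a$ and $\gamma_a:=P_a-Q_a$. The \emph{leakage} of a POVM $X=\{X_a\}$ between cut systems $\sigma$ and $\sigma'$ is
\[
\leak(X;\sigma,\sigma'):=\sum_a\Big(\ip{Q_a\Lambda Q_a}{\In(X_a)}+\ip{P'_a\Lambda'P'_a}{\Out(X_a)}\Big),
\]
where primes denote the data of $\sigma'$.
\end{definition}

Each of the twenty terms lies in $[0,1]$. The next lemma chooses the cuts.

\begin{lemma}\label{lem:round}
Let $\Lambda$ be a weight and let $R,S\succeq0$. Let $P$ project onto the positive eigenspaces of $R-S$, and let $Q=I-P$. Then
\[
\ip{Q\Lambda Q}{R}+\ip{P\Lambda P}{S}\le2\sqrt{\ip RS}.
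\]
\end{lemma}

\begin{proof}
Let $E=R-S$. Since $QE_+=0$, the first term equals $\ip{Q\Lambda Q}{R-E_+}$. By $\|Q\Lambda Q\|\le1$ and Lemma~\ref{lem:parts}, it is at most $\sqrt{\ip RS}$. The second term is bounded in the same way, using $PE_-=0$.
\end{proof}

\subsection{Tests}

For a cut system $\sigma$, define
\[
V_a:=\Lambda^{1/2}\gamma_a\Lambda^{-1/2},\qquad e_a:=\tfrac12(I+V_a),\qquad f_a:=\tfrac12(I-V_a).
\]
Thus $V_a^2=I$, $e_a=\Lambda^{1/2}P_a\Lambda^{-1/2}$, and $f_a=\Lambda^{1/2}Q_a\Lambda^{-1/2}$.

\begin{definition}[Test and violation]
A matrix is \emph{$r$-bounded} if it has the form $\Lambda^{1/2}y\Lambda^{1/2}$ with $\|y\|_\infty\|y\Lambda\|\le r$. An \emph{$r$-test} for $\sigma$ is a list $\xi=(\xi_1,\dots,\xi_r)$ of $r$-bounded matrices. Given $r$-tests $\xi$ for $\sigma$ and $\xi'$ for $\sigma'$, let
\[
K:=\sum_i\xi_i\otimes\overline{\xi'_i},\qquad Z_a:=\sum_i e_a\xi_i\otimes\overline{f'_a\xi'_i}.
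\]
The \emph{violation} of the pair is
\[
\D(\xi,\xi'):=\|K\|^2-\sum_a\|Z_a\|^2+\frac1{10}\Big\|K-\sum_aZ_a\Big\|^2 .
\]
\end{definition}

An $r$-bounded matrix has squared norm $\Tr(y^\dagger\Lambda y\Lambda)\le\|\Lambda y\|\,\|y\Lambda\|\le r$. Left multiplication by $e_a$ or $f_a$ replaces $y$ by $P_ay$ or $Q_ay$, so it preserves $r$-boundedness. In particular, $\|K\|\le r^2$ and $\|Z_a\|\le r^2$.

\begin{lemma}\label{lem:sound}
For all $r$-tests $\xi,\xi'$ for $\sigma,\sigma'$ and every POVM $X$,
\[
\D(\xi,\xi')\le O_r\big(\leak(X;\sigma,\sigma')^{1/4}\big).
\]
\end{lemma}

\begin{proof}
Let $\ell\le20$ be the leakage and let $\Omega:=\Lambda\otimes\Lambda'$. We first show that $X_a^{1/2}$ nearly annihilates
\begin{equation}\label{eq:split}
K-Z_a=\sum_i\Big(f_a\xi_i\otimes\overline{\xi'_i}+e_a\xi_i\otimes\overline{e'_a\xi'_i}\Big).
\end{equation}
Each of the $2r$ terms has the form $\Omega^{1/2}\Pi Y\Omega^{1/2}$. Here $\Pi$ is $Q_a\otimes I$ or $I\otimes\overline{P'_a}$, and $Y$ is a tensor product with $\|Y\|_\infty\|Y\Omega\|\le r^2$. Put $G:=\Pi\Omega^{1/2}X_a\Omega^{1/2}\Pi$. Then
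\[
\|X_a^{1/2}\Omega^{1/2}\Pi Y\Omega^{1/2}\|^2=\ip G{Y\Omega Y^\dagger}\le r^2\|G\|.
\]
Since $0\preceq G\preceq\Pi\Omega\Pi$, we have $\|G\|^2\le\ip G{\Pi\Omega\Pi}$. For the two choices of $\Pi$, this inner product equals $\ip{Q_a\Lambda Q_a}{\In(X_a)}$ and $\ip{P'_a\Lambda'P'_a}{\Out(X_a)}$, respectively. Both are at most $\ell$. Summing over the terms of \eqref{eq:split} gives
\[
\|X_a^{1/2}(K-Z_a)\|\le\tau:=2r^2\ell^{1/4}.
\]

Now $\sum_aX_a=I$ implies
\[
\|K\|^2=\sum_a\ip{Z_a}{X_aZ_a}\pm O_r(\tau),\qquad\Big\|K-\sum_aX_aZ_a\Big\|\le10\tau .
\]
By Cauchy--Schwarz and $(I-X_a)^2\preceq I-X_a$,
\[
\frac1{10}\Big\|K-\sum_aZ_a\Big\|^2\le\sum_a\|(I-X_a)Z_a\|^2+O_r(\tau)\le\sum_a\|Z_a\|^2-\|K\|^2+O_r(\tau).\qedhere
\]
\end{proof}

\section{Violated Tests}\label{sec:test}

The following theorem is the core of the paper. Its constants do not depend on the dimension, the weight, or the cuts.

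\begin{theorem}\label{thm:test}
There are absolute constants $r\in\mathbb N$ and $\eta>0$ such that every cut system has an $r$-test $\xi$ with $\D(\xi,\xi)\ge\eta$.
\end{theorem}

Fix a cut system, and regard $\Hs:=\C^{N\times N}$ as a Hilbert space. The matrices $\gamma_a,V_a,e_a,f_a$ act on $\Hs$ by left multiplication. We identify $\xi\otimes\overline\zeta$ with the operator $|\xi\rangle\langle\zeta|$ on $\Hs$, which preserves inner products. For $\xi'=\xi$, this gives
\[
K=\sum_i\kb{\xi_i},\qquad Z_a=e_aKf_a^\dagger .
\]
We write $\D(K)$ for the violation, and note that it is homogeneous of degree two in $K$. For an operator $Y$ on $\Hs$, let $\Vs_aY:=V_aYV_a^\dagger$. The map $\Vs_a$ is an involution and preserves the PSD order. Moreover,
\begin{equation}\label{eq:sign}
e_a(\Vs_aY)f_a^\dagger=-e_aYf_a^\dagger .
\end{equation}

\subsection{Candidate Construction}

Let $g$ range over the free product of ten groups of order two, and let $|g|$ be the length of its reduced word. There are $10\cdot9^{j-1}$ words of length $j\ge1$. Let $\gamma_g$ be the corresponding product of reflections.

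Define a positive definite operator $\Theta$ on $\Hs$ by $\Theta(z):=\Lambda^{1/2}z\Lambda^{-1/2}$. It satisfies $\Theta\gamma_a=V_a\Theta$. For $t\ge0$, our candidate is
\[
K_t:=\Theta\sqrt{\rho_t}\,\Theta,\qquad\text{where}\qquad\rho_t:=\sum_{|g|\le t}9^{-|g|}\,\kb{\gamma_g\Lambda}.
\]

\begin{lemma}\label{lem:istest}
If $r$ is at least the number of words of length at most $t$, then $K_t=\sum_i\kb{\xi_i}$ for some $r$-test $\xi$.
\end{lemma}

\begin{proof}
Diagonalize the Gram matrix of the vectors $3^{-|g|}\gamma_g\Lambda$ by a unitary $(u_{gi})$, and put $x_i:=\sum_gu_{gi}3^{-|g|}\gamma_g$. The vectors $x_i\Lambda$ are pairwise orthogonal, $\rho_t=\sum_i\kb{x_i\Lambda}$, and $\|x_i\|_\infty\le\sqrt r$. Discard those $x_i$ that are zero, and let $y_i:=x_i/\|x_i\Lambda\|^{1/2}$. Then $\sqrt{\rho_t}=\sum_i\kb{y_i\Lambda}$.

Take $\xi_i:=\Theta(y_i\Lambda)=\Lambda^{1/2}y_i\Lambda^{1/2}$. This matrix is $r$-bounded, since $\|y_i\|_\infty\|y_i\Lambda\|=\|x_i\|_\infty$. Pad the list with zero matrices.
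\end{proof}

Next we choose a depth at which one more level changes little.

\begin{lemma}\label{lem:depth}
For every $\delta\in(0,1/120]$ there is $t_0$, depending only on $\delta$, with the following property. For some $t\le t_0$, the operators $K:=K_t$ and $K^+:=K_{t+1}$ satisfy $\|K\|\ge1$ and
\begin{enumerate}
\item[(K1)] $K\preceq K^+$, and $\Vs_aK\preceq3K^+$ for every $a$;
\item[(K2)] $\sum_a\|\Vs_aK\|^2\le10\,\|K^+\|^2$;
\item[(K3)] $\|K^+-K\|^2+\sum_a\|\Vs_a(K^+-K)\|^2\le12\,\delta\,\|K\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by a generator changes the length of a word by one. For a nonempty word, one generator shortens it and the other nine lengthen it. Comparing the coefficients of each word gives
\begin{equation}\label{eq:rho}
\rho_t\preceq\rho_{t+1},\qquad\gamma_a\rho_t\gamma_a\preceq9\rho_{t+1},\qquad\sum_a\gamma_a\rho_t\gamma_a\preceq10\rho_{t+1},
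\end{equation}
where the last bound uses $9+9\cdot\frac19=10$. Since $\Vs_aK_t=\Theta\sqrt{\gamma_a\rho_t\gamma_a}\,\Theta$, operator monotonicity gives (K1) for every $t$.

Define
\[
F(\rho):=\|\Theta\sqrt\rho\,\Theta\|^2=\Tr(\sqrt\rho\,\Theta^2\sqrt\rho\,\Theta^2).
\]
This function is monotone and homogeneous of degree one. By Fact~\ref{fact:lieb} it is concave, and hence superadditive. So \eqref{eq:rho} gives $\sum_aF(\gamma_a\rho_t\gamma_a)\le10F(\rho_{t+1})$, which is (K2).

For (K3), consider the nondecreasing sequence $\Psi_t:=\|K_t\|^2+\sum_a\|\Vs_aK_t\|^2$. Since $K_0=\kb\Lambda$, we have $\Psi_t\ge\|K_t\|^2\ge1$. Cauchy--Schwarz gives $F(\rho)\le\Tr(\rho\,\Theta^4)$. Also $\|\Theta^2(\gamma_g\Lambda)\|=\|\Lambda\gamma_g\|=1$ for every word $g$. Therefore
\[
\Psi_t\le11\sum_{|g|\le t}9^{-|g|}=11\Big(1+\frac{10t}9\Big).
\]
As this bound is linear in $t$, some $t\le t_0(\delta)$ has $\Psi_{t+1}\le(1+\delta)\Psi_t$. For this $t$, the left side of (K3) is at most $\delta\Psi_t$ by \eqref{eq:mono}. Finally, (K2) gives
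\[
\Psi_t\le\|K\|^2+10\|K^+\|^2\le11\|K\|^2+10\delta\Psi_t,
\]
so $\Psi_t\le12\|K\|^2$.
\end{proof}

\subsection{The Tree Bound}

The involutions $V_a$ can have large operator norm. The next lemma bounds the effect of a cut without referring to that norm.

\begin{lemma}\label{lem:one}
For every $A\succeq0$,
\[
\|e_aAf_a^\dagger\|^2\le\frac18\big(\|A\|^2+\|\Vs_aA\|^2\big)-\frac1{16}\big\|A-Y^\dagger Y\big\|^2,\qquad\text{where }Y:=V_a\sqrt A .
\]
\end{lemma}

\begin{proof}
We have $4e_aAf_a^\dagger=(\sqrt A+Y)(\sqrt A-Y)^\dagger$. Put $M:=A+Y^\dagger Y$ and $L:=\sqrt A\,Y+Y^\dagger\sqrt A$. Then
\[
16\|e_aAf_a^\dagger\|^2=\Tr\big[(M+L)(M-L)\big]\le\|M\|^2=2\|A\|^2+2\|Y^\dagger Y\|^2-\|A-Y^\dagger Y\|^2 .
\]
It remains to note that $\|Y^\dagger Y\|=\|YY^\dagger\|=\|\Vs_aA\|$.
\end{proof}

For the rest of this section, take $K$ and $K^+$ from Lemma~\ref{lem:depth}, and divide both by $\|K\|$. We write $o(1)$ for a quantity that tends to zero as $\delta\to0$, uniformly over all cut systems. We write $X\approx Y$ if $\|X-Y\|=o(1)$. By (K2) and (K3), the operators $K,K^+,\Vs_aK,\Vs_aK^+$ have Frobenius norm $O(1)$.

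Define
\[
A_a:=\frac{3\Vs_aK^+-K}8,\qquad B_a:=\Vs_aA_a=\frac{3K^+-\Vs_aK}8,\qquad Y_a:=V_a\sqrt{A_a}.
\]
By (K1), both $B_a$ and $A_a=\Vs_aB_a$ are PSD. In the tree picture, $A_a$ is the part of $K$ on the vertices whose parent edge has color $a$. By (K3),
\begin{equation}\label{eq:AB}
K\approx A_a+3B_a,\qquad\Vs_aK\approx3A_a+B_a .
\end{equation}
Lemma~\ref{lem:one}, applied to $K^+-K$, and (K3) give $e_aK^+f_a^\dagger\approx Z_a$. Together with \eqref{eq:sign}, this yields
\begin{equation}\label{eq:Z}
Z_a\approx-2e_aA_af_a^\dagger=\tfrac12(B_a-A_a)+\tfrac12\big(A_aV_a^\dagger-V_aA_a\big).
\end{equation}

\begin{lemma}\label{lem:tree}
We have
\[
\D(K)\ge\frac35\sum_a\ip{A_a}{B_a}+\frac14\sum_a\|A_a-Y_a^\dagger Y_a\|^2+\frac1{10}\Big\|K-\sum_aZ_a\Big\|^2-o(1).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:AB},
\[
1+\|\Vs_aK\|^2=10\big(\|A_a\|^2+\|B_a\|^2\big)+12\ip{A_a}{B_a}\pm o(1).
\]
By (K2) and (K3), the left sides sum to at most $20+o(1)$. Hence
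\[
\sum_a\big(\|A_a\|^2+\|B_a\|^2\big)\le2-\frac65\sum_a\ip{A_a}{B_a}+o(1).
\]
Now \eqref{eq:Z} and Lemma~\ref{lem:one} give
\[
\sum_a\|Z_a\|^2\le1-\frac35\sum_a\ip{A_a}{B_a}-\frac14\sum_a\|A_a-Y_a^\dagger Y_a\|^2+o(1).
\]
Substitute this bound and $\|K\|=1$ into the definition of $\D$.
\end{proof}

\subsection{Rigidity: Proof of Theorem~\ref{thm:test}}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
It suffices to find one $\delta>0$ for which every cut system has $\D(K)>\delta$. Undoing the normalization can only increase a positive violation. We may then take $\eta=\delta$, with $r$ given by Lemma~\ref{lem:istest} for the depth $t_0(\delta)$.

Suppose instead that for arbitrarily small $\delta$ there are cut systems with $\D(K)\le\delta$. All terms in Lemma~\ref{lem:tree} other than the error term are nonnegative, so
\begin{equation}\label{eq:tight}
\ip{A_a}{B_a}=o(1),\qquad Y_a^\dagger Y_a\approx A_a,\qquad K\approx\sum_aZ_a .
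\end{equation}
Below, approximate identities are multiplied only by operators of operator norm $O(1)$.

\paragraph{Step 1: Replacing $V_a$ by a unitary.}
Take a polar decomposition $Y_a=U_a|Y_a|$ with $U_a$ unitary. For PSD matrices $G$ and $H$ we have $\|(G-H)H\|\le\|G^2-H^2\|$. To see this, compare entries between an eigenbasis of $G$ and an eigenbasis of $H$, and use $|(x-y)y|\le|x^2-y^2|$ for $x,y\ge0$. Thus \eqref{eq:tight} gives $|Y_a|\sqrt{A_a}\approx A_a$, and so
\begin{equation}\label{eq:U}
V_aA_a=Y_a\sqrt{A_a}\approx U_aA_a,\qquad B_a=Y_aY_a^\dagger\approx U_aA_aU_a^\dagger .
\end{equation}
Let $J:=\sum_aU_aA_a$. Substitute \eqref{eq:Z} into $K\approx\sum_aZ_a$. The anti-Hermitian part gives
\begin{equation}\label{eq:herm}
J\approx J^\dagger .
\end{equation}
The Hermitian part gives $\sum_a(B_a-A_a)\approx2K$. Summing \eqref{eq:AB} gives $\sum_a(A_a+3B_a)\approx10K$. Solving these two equations, we obtain
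\begin{equation}\label{eq:sums}
\sum_aA_a\approx K,\qquad\sum_aB_a\approx3K .
\end{equation}

\paragraph{Step 2: The $A_a$ are almost orthogonal.}
By \eqref{eq:U}, $\|B_a\|=\|A_a\|\pm o(1)$. With \eqref{eq:AB} and \eqref{eq:tight}, this gives $\|A_a\|^2=\frac1{10}\pm o(1)$. Expanding $\|\sum_aA_a\|^2=1\pm o(1)$ now shows that $\ip{A_a}{A_b}=o(1)$ for $a\ne b$, because these inner products are nonnegative.

Let $p_a$ project onto the positive eigenspaces of $A_a-B_a$. By Lemma~\ref{lem:parts}, \eqref{eq:tight}, and \eqref{eq:AB},
\begin{equation}\label{eq:p}
p_aA_a\approx A_a\approx A_ap_a,\qquad p_aB_a\approx0,\qquad p_aK\approx A_a\approx Kp_a .
\end{equation}
For $a\ne b$, it follows that $p_aA_b\approx p_aKp_b\approx A_ap_b$. Therefore
\begin{equation}\label{eq:orth}
\|p_aA_b\|^2=\Tr(A_bp_aA_ap_b)\pm o(1)=\ip{A_b}{A_a}\pm o(1)=o(1).
\end{equation}

\paragraph{Step 3: The parent operator.}
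Define
\[
w_a:=(I-p_a)U_ap_a,\qquad w:=\sum_aw_a,
\]
so that $\|w\|_\infty\le10$. By \eqref{eq:U} and \eqref{eq:p}, $\|p_aU_aA_a\|=\|p_aU_aA_aU_a^\dagger\|=o(1)$. Hence $w_aA_a\approx U_aA_a$. By \eqref{eq:orth}, $w_bA_a\approx0$ for $b\ne a$. Thus $wA_a\approx U_aA_a$, and \eqref{eq:sums} gives
\begin{equation}\label{eq:left}
wK\approx J,\qquad wJ^\dagger=\sum_awA_aU_a^\dagger\approx\sum_aB_a\approx3K .
\end{equation}
For multiplication on the other side, $K(I-p_a)\approx3B_a\approx3U_aA_aU_a^\dagger$. So $Kw_a\approx3U_aA_ap_a\approx3U_aA_a$, and summing gives
\begin{equation}\label{eq:right}
Kw\approx3J\approx3wK .
\end{equation}

\paragraph{Step 4: The contradiction.}
By \eqref{eq:herm} and \eqref{eq:left},
\[
w^2K\approx wJ\approx wJ^\dagger\approx3K .
\]
Applying \eqref{eq:right} twice gives
\[
Kw^2\approx9w^2K\approx27K .
\]
However, $\ip K{w^2K}=\Tr(K^2w^2)=\ip K{Kw^2}$. Since $\|K\|=1$, we get $3=27\pm o(1)$, which is false for small $\delta$.
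\end{proof}

\section{Quantum Coloring of Directed Cycles}\label{sec:coloring}

\subsection{General Reduction}

We first pass from one cut system to a pair of similar cut systems, possibly of different dimensions.

\begin{lemma}\label{lem:types}
There are absolute constants $m\ge2$ and $\kappa>0$, and a map $\type$ from cut systems to $[m]$, such that $\type(\sigma)=\type(\sigma')$ implies $\leak(X;\sigma,\sigma')\ge\kappa$ for every POVM $X$.
\end{lemma}

\begin{proof}
For each $\sigma$, fix an $r$-test $\xi$ from Theorem~\ref{thm:test}. Let $\Gamma_\sigma$ be the Gram matrix of the $20r$ matrices $e_a\xi_i$ and $f_a\xi_i$. Its entries have modulus at most $r$.

Note that $\xi_i=e_1\xi_i+f_1\xi_i$. Expanding the norms therefore expresses $\D(\xi,\xi')$ as a fixed linear combination of products of an entry of $\Gamma_\sigma$ and a conjugated entry of $\Gamma_{\sigma'}$. In particular, it is Lipschitz in $\Gamma_{\sigma'}$, with a constant depending only on $r$.

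Partition the possible Gram matrices into finitely many cells of sufficiently small diameter, and let $\type(\sigma)$ be the cell of $\Gamma_\sigma$. Equal types then imply
\[
\D(\xi,\xi')\ge\D(\xi,\xi)-\eta/2\ge\eta/2 .
\]
Lemma~\ref{lem:sound} completes the proof.
\end{proof}

\begin{theorem}\label{thm:reduction}
There is an absolute constant $C>0$ with the following property. For every window-$k$ algorithm with ten colors, there is a map $\phi:\Xi^k\to[m]$ such that, on every cycle of length $n\ge\max\{3,k+2\}$,
\[
\Pr[c_i=c_{i+1}]\ge C\cdot\Pr\big[\phi(s_1,\dots,s_k)=\phi(s_2,\dots,s_{k+1})\big]^2 .
\]
\end{theorem}

\begin{proof}
Let $\epsilon:=\Pr[c_i=c_{i+1}]$. For a window $u$, average over the additional seed seen by each endpoint of the edge:
\[
R_{u,a}:=\E_s\In\big(X_a^{(u,s)}\big),\qquad S_{u,a}:=\E_s\Out\big(X_a^{(s,u)}\big).
\]
These two additional seeds are independent of each other and of $u$. So \eqref{eq:collision} gives $\epsilon=\E_u\sum_a\ip{R_{u,a}}{S_{u,a}}$.

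Let $\sigma_u$ consist of $\Lambda_u$ and the projectors $P_{u,a}$ obtained by applying Lemma~\ref{lem:round} to $R_{u,a}$ and $S_{u,a}$. Set $\phi(u):=\type(\sigma_u)$.

Let $z\in\Xi^{k+1}$ be random, with first window $u$ and last window $u'$. The terms of the leakage involving $\In$ average to expressions in $R_{u,a}$. The terms involving $\Out$ average to expressions in $S_{u',a}$. Since $u$ and $u'$ have the same distribution,
\begin{align*}
\E_z\leak(X^z;\sigma_u,\sigma_{u'})&=\E_u\sum_a\Big(\ip{Q_{u,a}\Lambda_uQ_{u,a}}{R_{u,a}}+\ip{P_{u,a}\Lambda_uP_{u,a}}{S_{u,a}}\Big)\\
&\le2\,\E_u\sum_a\sqrt{\ip{R_{u,a}}{S_{u,a}}}\ \le\ 2\sqrt{10\epsilon}.
\end{align*}
By Lemma~\ref{lem:types}, the left side is at least $\kappa\Pr[\phi(u)=\phi(u')]$. Take $C=\kappa^2/40$.
\end{proof}

\subsection{Impossibility of 10 Colors}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
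A one-way one-round anonymous algorithm has window $k=0$. The probability on the right side of Theorem~\ref{thm:reduction} is then $1$, which proves Theorem~\ref{thm:main}.

Given an algorithm with identifiers, let each node sample its identifier uniformly from $[n^3]$, and define the algorithm arbitrarily on repeated identifiers. The result is anonymous, and the sampled identifiers are distinct with probability at least $1-1/n$. There are $\lfloor n/3\rfloor$ edges whose collision events are independent. So the original algorithm succeeds with probability at most $(1-C)^{\lfloor n/3\rfloor}/(1-1/n)$ on some assignment of distinct identifiers.
\end{proof}

\subsection{Impossibility After Classical Rounds}

For $k\ge1$ we need a lower bound on the probability that consecutive windows have the same label. We include the standard argument \cite{Lin92,Nao91}. Define $m_1:=m$ and $m_{j+1}:=2^{m_j}$.

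\begin{lemma}\label{lem:linial}
For $k\ge1$, every map $\phi:\Xi^k\to[m]$, and i.i.d.\ seeds,
\[
\Pr\big[\phi(s_1,\dots,s_k)=\phi(s_2,\dots,s_{k+1})\big]\ge(m_k+1)^{-(k+1)}.
\]
\end{lemma}

\begin{proof}
Let $M:=m_k+1$. Call a labeling $h$ of the increasing $j$-tuples in $[M]$ \emph{proper} if $h(i_1,\dots,i_j)\ne h(i_2,\dots,i_{j+1})$ whenever $i_1<\dots<i_{j+1}$.

If $h$ is proper and $j\ge2$, label each increasing $(j-1)$-tuple by the set of values that $h$ takes on its extensions to the right. The new labeling is proper, because $h(i_1,\dots,i_j)$ lies in the set of $(i_1,\dots,i_{j-1})$ and not in the set of $(i_2,\dots,i_j)$. Starting from $k$-tuples and $m$ labels, we would reach an injection from $[M]$ into $m_k$ labels. So the increasing $k$-tuples have no proper labeling by $[m]$.

Now draw $M$ independent seeds, and label $(i_1,\dots,i_k)$ by $\phi(s_{i_1},\dots,s_{i_k})$. Properness always fails at one of the fewer than $M^{k+1}$ increasing $(k+1)$-tuples. It fails at each of them with the probability in the statement, so a union bound finishes the proof.
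\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:last}]
The upper bound is classical \cite{CV86,RS15}. For the lower bound, consider a quantum-last algorithm with $T$ classical rounds, and let $k:=2T+2$. Suppose that $k\le\log^* n-\log^* m-2$. Then $\log^* m_k\le\log^* n-3$, so $m_k\le\log\log n$.

Sample the identifiers independently from $[n^3]$. By Theorem~\ref{thm:reduction} and Lemma~\ref{lem:linial}, each edge is monochromatic with probability
\[
\epsilon\ge C\,(m_k+1)^{-2(k+1)}=n^{-o(1)}.
\]
Edges spaced $k+2$ positions apart depend on disjoint sets of seeds and quantum states. The coloring is therefore proper with probability at most $(1-\epsilon)^{\lfloor n/(k+2)\rfloor}=o(1)$.

The sampled identifiers are distinct with probability at least $1-1/n$. So for large $n$, the algorithm cannot succeed with probability $1/2$ on every assignment of distinct identifiers. Hence $T\ge\frac12\log^* n-O(1)$.
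\end{proof}

Finally, we allow a limited form of entanglement between the two messages of a node.

\begin{corollary}\label{cor:stab}
Suppose that, before the last round, each node prepares a stabilizer state on three registers of qubits. It keeps one register and sends one to each neighbor. The state may depend on the classical rounds, and the final measurement is arbitrary. Then coloring with at most ten colors still requires $\frac12\log^* n-O(1)$ rounds.
\end{corollary}

\begin{proof}
Up to unitaries on the three registers, a tripartite stabilizer state is a tensor product of GHZ states, Bell pairs, and single-qubit states \cite{BFG06}. We may assume that each node sends its classical knowledge to both neighbors, so the recipients can apply these unitaries themselves.

For $n\ge4$, two adjacent nodes never hold both of the registers sent out by the same node. Their joint state is therefore unchanged by the following two replacements. Replace each GHZ state by three copies of a random bit. Replace each Bell pair between the two outgoing registers by two independent random bits.

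The result is a quantum-last algorithm with the same collision probability on every edge. In the original algorithm, collisions on edges spaced $2T+4$ positions apart are still independent. The proof of Theorem~\ref{thm:last} now applies.
\end{proof}

\section*{AI Disclosure}
This paper was written by an AI system. No experiments or computer calculations were used.

\end{document}
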